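\documentclass[prd,aps,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{amssymb,amsmath,bm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\proof}{\noindent {\bf Proof. }}
\newcommand{\qed}{\hfill $\fbox{\hspace{0.3mm}}$ \vspace{.3cm}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\CH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Optimal regularity of scalar test fields at the Cauchy horizon of a collapsing spherical dust cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generic collapse of a smooth spherical dust cloud ends in a naked central singularity, from which a Cauchy horizon emanates. Klein-Gordon test fields on this background are known to have bounded energy and to be finite on the horizon, except possibly at the singular point.

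We determine their precise behaviour, for smooth data without symmetry, any mass and any curvature coupling $\xi$. The field has a finite limit at the singular point. For minimal coupling so does its gradient, and the stress-energy tensor is bounded. Nevertheless, the singularity emits a spherical wave of finite regularity, which we compute in closed form. A minimally coupled field is of class $C^{2,5/6}$ at the Cauchy horizon and generically no better. For $\xi\neq 0,-2/3$, which includes conformal coupling, the optimal class is $C^{1,5/6}$, and the energy density measured by free-falling observers generically diverges like $|U|^{-1/6}$, where $U$ is retarded time measured from the horizon.
\end{abstract}

\maketitle

\section{Introduction}

The Tolman-Bondi (TB) solutions describe the collapse of a spherical cloud of dust. A homogeneous cloud forms a black hole~\cite{OppSny}. If the density has a non-degenerate maximum at the center, however, the central shell collapses first and light escapes from the resulting singularity, in some cases to infinity~\cite{EarSma,Chr,New,OS0}. The first escaping rays generate a Cauchy horizon. In view of cosmic censorship one would like to know how smooth perturbations behave when they reach the singularity and this horizon.

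Ortiz and Sarbach~\cite{OS1} proved that for a spherically symmetric Klein-Gordon field $\Phi$ the product $r\Phi$, with $r$ the areal radius, extends continuously to the Cauchy horizon. In particular $|\Phi|\leq C/r$. In a second paper~\cite{OS2} they used the Kodama vector field to prove a uniform energy bound without symmetry, and deduced that $\Phi$ cannot diverge on the horizon except possibly at the singular point. To our knowledge these are the strongest rigorous results for scalar test fields on the generic TB collapse. They leave open whether $\Phi$ and its energy density are bounded, and how many derivatives survive at the horizon.

Other work concerns related problems. For self-similar backgrounds, scalar waves were studied by Nolan and Waters~\cite{NolWat}, Nolan~\cite{Nol} and Singh~\cite{Singh}. The generic TB singularity is not of this type, since its dense core shrinks faster than the past light cone. For marginally bound collapse, Iguchi, Harada and Nakao found numerically that quadrupolar gravitational perturbations become singular at the Cauchy horizon~\cite{IHN}. They explained this, within a Newtonian approximation, by the fractional time dependence of a multipole moment~\cite{NIH}. Kadar and Kehrberger~\cite{KadKeh} relate the decay of nonlinear waves at an isolated singular point of flat spacetime to their regularity at its future light cone, taking the behaviour in the past cone as input.

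In this article we answer the questions above for the equation
\begin{equation}
P\Phi := (\Box_{\bf g}-\mu^2-\xi\,{\rm Scal})\Phi = 0,
\label{Eq:KG}
\end{equation}
where $\mu$ and $\xi$ are real constants. We prove that $\Phi$ has a limit $\Phi_*$ at the singular point. For $\xi=0$ the gradient has a limit too, with time component $\dot\Phi_*$. At the Cauchy horizon $U=0$ we find
\begin{align*}
\partial_U^3(r\Phi) &= \tfrac23\kappa\,\dot\Phi_*\,|U|^{-1/6}+\hbox{continuous} &&(\xi=0),\\
\partial_U^2(r\Phi) &= \tfrac43\xi(2+3\xi)\kappa\,\Phi_*\,|U|^{-1/6}+\hbox{continuous} &&(\xi\neq0),
\end{align*}
where $\kappa>0$ is an explicit constant of the background. The amplitudes $\dot\Phi_*$ and $\Phi_*$ are nonzero for generic data.

The proof draws on several existing ideas. The energy multiplier is, up to a factor, that of Ref.~\cite{OS2}. The scaling of the core goes back to Penston~\cite{Pen}, and the role of its multipole moments is suggested by Ref.~\cite{NIH}. Finite-part moments are familiar from post-Newtonian theory~\cite{Bla}. Elliptic corrections near a rapidly shrinking core are used in the construction of blow-up solutions~\cite{KST}. Proving regularity first and then improving decay by inverting a model operator is a standard scheme, see for instance Ref.~\cite{BVW}.

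The article is organized as follows. Section~\ref{Sec:Model} describes the background, and section~\ref{Sec:Result} states the main theorem. In section~\ref{Sec:Interior} we show that before the singularity forms, the leading part of a solution is a polynomial. In section~\ref{Sec:Approx} we correct these polynomials to approximate solutions, one of which contains the emitted wave. Section~\ref{Sec:Horizon} controls the remainder up to the horizon and completes the proof. We conclude in section~\ref{Sec:Discussion}.

\section{Tolman-Bondi collapse: assumptions, scaling and notation}
\label{Sec:Model}

We use geometrized units. In co-moving coordinates the TB solution is
\begin{displaymath}
{\bf g}=-d\tau^2+\frac{r'^2dR^2}{1+2E(R)}+r^2{\bf g}_{S^2},\qquad
\dot r=-\sqrt{2E(R)+\frac{2m(R)}{r}},\qquad
\rho=\frac{\rho_0(R)R^2}{r^2r'},
\end{displaymath}
with $r(0,R)=R$, $m'=4\pi R^2\rho_0$ and ${\rm Scal}=8\pi\rho$. Write $2m=R^3c(R)$ and $2E=-R^2q(R)^2c(R)$, and let $\tau_s(R)$ be the time at which the shell $R$ collapses. We assume conditions (i)--(viii) of Ref.~\cite{OS1}, which describe a smooth, bound, non-degenerate collapse without shell crossing. Only the following consequences are needed~\cite{OS0,OS1,OS2}. They also hold in the time-symmetric and marginally bound cases.
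\begin{enumerate}
\item[(H1)] $c$ and $q^2$ are smooth and even, with $c_0:=c(0)>0$. For $0\leq\tau<\tau_s(R)$ the metric is smooth and $r'>0$.
\item[(H2)] $\tau_s$ is smooth, even and increasing for $R>0$, and $\tau_s(R)=\tau_s(0)+\alpha R^2+O(R^4)$ with $\alpha>0$.
\end{enumerate}
In the notation of Ref.~\cite{OS1}, $\alpha=\Lambda_0/(2\sqrt{c_0})$. Let $D$ be the maximal development of the slice $\tau=0$, and $O$ the first singular point. Let $\CH$ be the Cauchy horizon without $O$. It is a smooth null hypersurface in the regular part of the spacetime, and the limit of the outgoing light cones of the regular center. The singularity may be locally or globally naked.

\subsection{The metric near the singular point}

Put $t:=\tau-\tau_s(0)$ and $x:=r\hat n\in\Real^3$, where $\hat n\in S^2$. From now on $\partial_t$ is taken at fixed $x$, and $\nabla$, $\Delta$ are the Euclidean operators. In these generalized Painlev\'e-Gullstrand coordinates~\cite{LLB}, with $v:=\dot r$, ${\bf v}:=v\hat n$ and $\Gamma:=\sqrt{1+2E}$,
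\begin{displaymath}
{\bf g}^{-1}=-{\bf u}\otimes{\bf u}+h^{ij}\partial_i\otimes\partial_j,\qquad
{\bf u}=\partial_\tau=\partial_t+{\bf v}\cdot\nabla,\qquad
h^{ij}=\delta^{ij}+\frac{2E}{r^2}x^ix^j .
\end{displaymath}
Since ${\bf u}\Gamma=0$,
\begin{equation}
Pw=-({\bf u}+\nabla\cdot{\bf v}){\bf u}w+\Gamma\partial_i(\Gamma^{-1}h^{ij}\partial_jw)-(\mu^2+8\pi\xi\rho)w.
\label{Eq:P}
\end{equation}

Define $\varepsilon:=|t|^{1/6}+r^{1/7}$ and $N:=\{|t|<\delta,\ r<\delta,\ t<r^{6/7}\}$. Here $\delta>0$ is small and is decreased whenever necessary. We write $f\in S^p$, and call $f$ a \emph{symbol} of order $p$, if $f$ is smooth on $N$ and
\begin{displaymath}
|\partial_t^j\partial_x^\nu f|\lesssim\varepsilon^{p-6j-7|\nu|}\qquad\hbox{for all }j,\nu.
\end{displaymath}
We say that $f$ has \emph{weight} $p$ if $f(\lambda^6t,\lambda^7x)=\lambda^pf(t,x)$ for all $\lambda>0$. Such a function lies in $S^p$ if it is smooth off the half-axis $\{x=0,\ t\geq0\}$. The \emph{core} is the set $\{t<0,\ r\leq|t|^{7/6}\}$, and $S^p_c$ denotes the symbols supported in it.

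The background is approximated by the model collapse
\begin{equation}
r=H_0R(\alpha R^2-t)^{2/3},\qquad m^\circ=\tfrac12c_0R^3,\qquad H_0:=(9c_0/4)^{1/3}.
\label{Eq:Model}
\end{equation}
As functions of $(t,x)$, its mass $m^\circ$, velocity $v^\circ$ and density $\rho^\circ$ have weights $9$, $1$ and $-12$.

\begin{lemma}
\label{Lem:Symbols}
The functions $(t,x)$ are smooth coordinates on $N$, and
\begin{displaymath}
{\bf v}^\circ\in S^1,\qquad \rho^\circ\in S^{-12},\qquad {\bf v}-{\bf v}^\circ\in S^5,\qquad \rho-\rho^\circ\in S^{-8},\qquad E/r^2\in S^{-8}.
\end{displaymath}
\end{lemma}

\proof Let $y^2=r/R$, $s=\tau_s(R)-\tau$ and $X=R\hat n$. The equation for $\dot r$ gives $\sqrt c\,s=\int_0^y2z^2(1-q^2z^2)^{-1/2}dz$. By the implicit function theorem $y^2=s^{2/3}H(s^{2/3},R^2)$, with $H$ smooth near $(0,0)$ and $H(0,0)=H_0$.

Substitute $(t,X,x)=(\lambda^6\hat t,\lambda^3\hat X,\lambda^7\hat x)$ in $x=y^2X$. By (H2),
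\begin{displaymath}
\hat x=H_0(\alpha|\hat X|^2-\hat t)^{2/3}\hat X+O(\lambda^4)
\end{displaymath}
in $C^\infty$ on compact subsets of $\{\hat t<\alpha|\hat X|^2\}$. The leading term defines a diffeomorphism from this set onto the complement of the half-axis, because its radial derivative is positive. That complement contains the compact set $\{\hat\varepsilon=1,\ \hat t\leq\hat r^{6/7}\}$. Near this compact set the inverse map therefore exists for small $\lambda$ and differs from the model inverse by $O(\lambda^4)$ in $C^\infty$. It is unique since $r'>0$. The claims now follow from ${\bf v}=\partial x/\partial\tau$, $\rho=\rho_0/\det(\partial x/\partial X)$ and $E/r^2=-q^2c/(2y^4)$.
\qed

Lemma~\ref{Lem:Symbols} and Eq.~(\ref{Eq:P}) give two decompositions of $P$. First, with $\Box_0=-\partial_t^2+\Delta$,
\begin{equation}
P-\Box_0=-2v^i\partial_i\partial_t+a^{ij}\partial_i\partial_j+b^0\partial_t+b^i\partial_i+b,
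\qquad a^{ij}\in S^2,\quad b^0\in S^{-6},\quad b^i\in S^{-5},\quad b\in S^{-12}.
\label{Eq:Outer}
\end{equation}
Second, with ${\bf u}^\circ=\partial_t+{\bf v}^\circ\cdot\nabla$,
\begin{equation}
P=\Delta+P_1+P_2,\qquad P_1=-({\bf u}^\circ+\nabla\cdot{\bf v}^\circ){\bf u}^\circ-8\pi\xi\rho^\circ .
\label{Eq:Inner}
\end{equation}
The operators $\Delta$, $P_1$ and $P_2$ lower the order of a symbol by at most $14$, $12$ and $8$, respectively.

\subsection{Radial light rays and the energy inequality}

The radial null fields ${\bf k}=\partial_t+(v+\Gamma)\partial_r$ and ${\bf l}=\partial_t+(v-\Gamma)\partial_r$ satisfy $[{\bf k},{\bf l}]=\theta({\bf k}-{\bf l})$, where $\theta:=\partial_rv$. Hence $({\bf k}+\theta){\bf l}=({\bf l}+\theta){\bf k}$. The reduced wave equation of Ref.~\cite{OS1} takes the form
\begin{equation}
rP(\psi/r)=-({\bf k}+\theta){\bf l}\psi+r^{-2}\Delta_{S^2}\psi-W\psi,\qquad
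W=\frac{2m}{r^3}-4\pi\rho+\mu^2+8\pi\xi\rho\in S^{-12}.
\label{Eq:Null}
\end{equation}

\begin{lemma}
\label{Lem:U}
There is a spherically symmetric function $U$ with ${\bf k}U=0$ and $dU\neq0$, which is smooth near $\CH$, vanishes on $\CH$ and is negative to its past. Near $O$ it is defined on $\{t<2r\}$, and there
\begin{equation}
|\partial_t^j\partial_r^i(U-t+r)|\lesssim\varepsilon^{8-6j-7i}\qquad\hbox{for all }i,j.
\label{Eq:U}
\end{equation}
\end{lemma}

\proof Outgoing rays obey $dt/dr=A:=(v+\Gamma)^{-1}$, and $A-1$ satisfies the $S^1$ estimates in $(t,r)$. In particular $D\cup\CH\subset\{t<2r\}$ near $O$. For a small $r_0$, prescribe $U=t-t_{\CH}(r_0)$ on $r=r_0$, and extend $U$ as a constant along the rays.

On the ray starting at $(t,r)$, the value of $\varepsilon^7$ at radius $r_1\geq r$ is $\gtrsim\varepsilon(t,r)^7+r_1$. To see this, distinguish $r_1\leq|t|/4$ from $r_1\geq|t|/4$. Hence $\int_r^{r_0}\varepsilon^{-p}dr_1$ is bounded for $p<7$, and is $O(\varepsilon(t,r)^{7-p})$ for $p>7$.

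The function $z=\log\partial_tU$ vanishes on $r=r_0$ and satisfies
\begin{displaymath}
(\partial_r+A\partial_t)\partial_t^jz=-\partial_t^{j+1}A-\sum_{i=1}^j\binom ji\,\partial_t^iA\;\partial_t^{j+1-i}z .
\end{displaymath}
Since $\partial_tA=O(\varepsilon^{-5})$ is integrable along the rays, $z$ is bounded. Gronwall's inequality and induction give $\partial_t^jz=O(\varepsilon^{2-6j})$ for $j\geq1$. The equation then gives $\partial_t^j\partial_r^iz=O(\varepsilon^{2-6j-7i})$ for $i+j\geq1$. Integrating the first derivatives, $z=z_*+O(\varepsilon^2)$ for a constant $z_*$. We rescale $U$ so that $z_*=0$. Then Eq.~(\ref{Eq:U}) follows from $\partial_tU=e^z$, $\partial_rU=-Ae^z$ and $U|_{\CH}=0$.
\qed

We need an energy inequality in two situations.
\begin{enumerate}
\item[(E1)] The region is $[-\delta,0)\times\Real^3$, the function $w$ has spatially compact support, and $\lambda=\infty$. The operator is extended to this region by multiplying ${\bf v}$, $E$ and $b$ by a fixed cutoff in $x$. Its support is so small that $a^{ij}$ is small and all light speeds are below $2$.
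\item[(E2)] The region is a compact subset of $D\cap\{|t|\leq2\lambda\}$, with $\lambda$ small. Its slices are $\{r_-(t)\leq r\leq r_+(t)\}$, where $0\leq r_-\leq\lambda$ and $4\lambda\leq r_+\leq12\lambda$. Its lateral boundaries are null or spacelike future boundaries.
\end{enumerate}

\begin{lemma}
\label{Lem:Energy}
In both situations $\cE(t):=\|\partial_{t,x}w(t)\|_{L^2}+\lambda^{-1}\|w(t)\|_{L^2}$ satisfies, with a uniform constant,
\begin{displaymath}
\cE(t)\lesssim\cE(t_0)+\int_{t_0}^t\|Pw\|_{L^2}\,dt',\qquad t\geq t_0 .
\end{displaymath}
\end{lemma}

\proof Contract the stress-energy tensor of a minimally coupled field of mass $1/\lambda$ with $\partial_t$, which is uniformly timelike. The energy on a slice is comparable to $\cE^2$, and the lateral fluxes have the favourable sign. Since $|\partial_tg_{\mu\nu}|\lesssim\varepsilon^{-5}\leq|t|^{-5/6}$, the bulk terms on a slice are bounded by a multiple of $(|t|^{-5/6}+\lambda^{-1})\cE^2+\|Pw-bw\|_{L^2}\cE$.

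Next, $|rb|\lesssim|t|^{-5/6}$, and Hardy's inequality gives $\|w/r\|_{L^2}\lesssim\cE$. In case (E2) one cuts off near $r_+$ to prove this, and the boundary term at $r_-$ has the favourable sign. Since $|t|^{-5/6}$ is integrable, Gronwall's inequality applies.
\qed

\section{Boundedness and optimal regularity of test fields}
\label{Sec:Result}

With $B$ denoting Euler's beta function, define
\begin{equation}
\kappa:=\frac{10}{27}B\Big(\frac52,\frac16\Big)\frac{c_0H_0^2}{\alpha^{5/2}},\qquad
I(t):=\frac{6^4\,\kappa}{23\cdot17\cdot11\cdot5}\,|t|^{23/6}\quad(t\leq0),
\label{Eq:I}
\end{equation}
so that $I^{(4)}(t)=\kappa|t|^{-1/6}$. We shall see that $I$ is the finite part of the moment of inertia $\int r^2dm^\circ$ of the model collapse. Dots on functions of one variable denote derivatives.

\begin{theorem}
\label{Thm:Main}
Let $\Phi$ be a solution of Eq.~(\ref{Eq:KG}) on $D$ with smooth initial data. No symmetry is assumed.
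\begin{enumerate}
\item[(a)] $\Phi$ has a limit $\Phi_*$ as $O$ is approached within $D$. If $\xi=0$, then $\partial_t\Phi$ and $\nabla\Phi$ also have limits. We denote that of $\partial_t\Phi$ by $\dot\Phi_*$.
\item[(b)] Near $\CH$,
\begin{align}
r\Phi&=\tfrac23\,\dot\Phi_*\,\dot I(U)+\Psi,&&\Psi\hbox{ of class }C^3\hbox{ up to }\CH,&&\hbox{if }\xi=0,\label{Eq:Main1}\\
r\Phi&=\tfrac43\,\xi(2+3\xi)\,\Phi_*\,\ddot I(U)+\Psi,&&\Psi\hbox{ of class }C^2\hbox{ up to }\CH,&&\hbox{if }\xi\neq0.\label{Eq:Main0}
\end{align}
\item[(c)] The amplitude $\dot\Phi_*$ (if $\xi=0$) or $\Phi_*$ (if $\xi\neq0$) is a nonzero continuous linear functional of the initial data in the $C^\infty_{loc}$ topology. Hence it is different from zero on an open and dense set of data.
\end{enumerate}
\end{theorem}

{\bf Remark}: Another smooth retarded time with the same normalization differs from $U$ by $O(U^2)$. This changes $\Psi$ but not its regularity class.\\

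The stress-energy tensor of the field is
\begin{displaymath}
T_{\mu\nu}=\Phi_{;\mu}\Phi_{;\nu}-\tfrac12g_{\mu\nu}(\Phi^{;\sigma}\Phi_{;\sigma}+\mu^2\Phi^2)
+\xi\left[G_{\mu\nu}\Phi^2+g_{\mu\nu}\Box_{\bf g}\Phi^2-(\Phi^2)_{;\mu\nu}\right].
\end{displaymath}

\begin{corollary}
\label{Cor:Main}
(i) Let $\xi=0$. The components of ${\bf T}$ in a co-moving orthonormal frame are bounded near $O$ and near each compact part of $\CH$. The field is $C^{2,5/6}$ up to $\CH$. If $\dot\Phi_*=0$ it is $C^3$. Otherwise the exponent $5/6$ cannot be improved at any point of $\CH$.

(ii) Let $\xi\neq0,-2/3$. The field is $C^{1,5/6}$ up to $\CH$. If $\Phi_*=0$ it is $C^2$. Otherwise the exponent cannot be improved at any point of $\CH$, and locally uniformly near $\CH$
\begin{equation}
{\bf T}({\bf u},{\bf u})=-\frac83\,\xi^2(2+3\xi)\,\kappa\,\Phi_*\Phi\,\frac{(\partial_\tau U)^2}{r}\,|U|^{-1/6}+O(1).
\label{Eq:T}
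\end{equation}
In this case the energy density diverges at each point of $\CH$ where $\Phi\neq0$, and in particular at all points of $\CH$ close to $O$.
\end{corollary}

\proof The regularity statements follow from Eqs.~(\ref{Eq:I})--(\ref{Eq:Main0}). The bound near $O$ follows from part (a), since ${\bf v}\to0$ and $h^{ij}\to\delta^{ij}$. By Eq.~(\ref{Eq:KG}), $\Box_{\bf g}\Phi^2$ contains no second derivatives of $\Phi$. Hence ${\bf T}({\bf u},{\bf u})=-2\xi\Phi\,\partial_\tau^2\Phi+O(1)$, which gives Eq.~(\ref{Eq:T}).
\qed

The next three sections contain the proof of Theorem~\ref{Thm:Main}.

\section{Behaviour of test fields before the singularity forms}
\label{Sec:Interior}

In this section all functions are smooth on $\{t<0\}$ near $O$. Let $K_C:=\{t<0,\ r\leq C|t|\}$ and $L:=r+|t|^{7/6}$. On $K_C$ we have $\varepsilon^7\sim L\lesssim|t|$. We write $w\in\cA^\sigma$ and $F\in\cB^\sigma$ if, for all $C,\eta>0$ and all $j,\nu$,
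\begin{displaymath}
|\partial_t^j\partial_x^\nu w|\lesssim|t|^{\sigma+1-j-\eta}L^{-1-|\nu|},\qquad
|\partial_t^j\partial_x^\nu F|\lesssim|t|^{\sigma+1-j-\eta}L^{-3-|\nu|}\qquad\hbox{on $K_C$ near $O$}.
\end{displaymath}
A polynomial in $(t,x)$ lies in $\cA^\sigma$ if and only if it has no terms of degree less than $\sigma$. The definitions give
\begin{equation}
S^p\subset\cA^{p/7}\ \ (p\geq0),\qquad S^7\subset\cB^3,\qquad S^p_c\subset\cB^{p/6+5/2}.
\label{Eq:Incl}
\end{equation}
Each term in Eq.~(\ref{Eq:Outer}) costs at most a factor $\varepsilon L^{-2}\lesssim|t|^{1/7}L^{-2}$. Therefore
\begin{equation}
(P-\Box_0)\cA^\sigma\subset\cB^{\sigma+1/7}.
\label{Eq:Gain}
\end{equation}

\begin{lemma}
\label{Lem:Apriori}
If $Pw\in\cB^\sigma$, then $w\in\cA^{\sigma_0}$ for some $\sigma_0\in\Real$.
\end{lemma}

\proof Fix $C\geq2$. Cut off $F=Pw$ outside $K_C$ with a function of $r/|t|$. Extend the data of $w$ on $K_C\cap\{t=-\delta\}$ to smooth data of compact support, and solve the equation in situation (E1). The solution agrees with $w$ on $K_C$, and we keep its name.

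Choose $M>0$ large, depending only on $\sigma$, so that $\|\partial_t^kF\|_{L^2}\lesssim|t|^{-M-k-1}$ for all $k$. Let $w_k=\partial_t^kw$, $\cE_k=\|\partial_{t,x}w_k\|_{L^2}$ and $\cD_k=\|\nabla^2w_k\|_{L^2}=\|\Delta w_k\|_{L^2}$. Eq.~(\ref{Eq:Outer}) and Hardy's inequality give
\begin{align*}
\|Pw_k\|_{L^2}&\lesssim|t|^{-M-k-1}+\sum_{i<k}|t|^{i-k}\left[|t|^{1/6}(\cE_{i+1}+\cD_i)+|t|^{-1}\cE_i\right],\\
\cD_k&\lesssim\|Pw_k\|_{L^2}+\cE_{k+1}+|t|^{-1}\cE_k .
\end{align*}
In the second line we absorbed the small term $a^{ij}\partial_i\partial_jw_k$.

We claim that $\cE_k+\cD_{k-1}\lesssim|t|^{-M-k}$, with $\cD_{-1}:=0$. For $k=0$ this is Lemma~\ref{Lem:Energy}. Suppose it holds for all indices below $k$. The two inequalities give $\cD_{k-1}\lesssim\cE_k+|t|^{-M-k}$, and then $\|Pw_k\|_{L^2}\lesssim|t|^{-5/6}\cE_k+|t|^{-M-k-1}$. Lemma~\ref{Lem:Energy} and Gronwall's inequality prove the claim. In particular $\|w_k\|_{L^\infty}\lesssim(\cE_k\cD_k)^{1/2}\lesssim|t|^{-M-k-1}$.

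Now fix $(t,x_0)\in K_C$, put $L=L(t,x_0)$, and consider $\hat w_k(z)=|t|^{M+k+1}w_k(t,x_0+Lz)$ for $|z|<1/2$. These functions are bounded in $H^1$, uniformly in $(t,x_0)$. By Eq.~(\ref{Eq:Outer}) and $L\lesssim|t|$, each $\hat w_k$ solves a uniformly elliptic equation whose coefficients and source are uniformly smooth. Its right-hand side contains at most first derivatives of $\hat w_0,\dots,\hat w_{k+2}$, and second derivatives of $\hat w_i$ only for $i<k$. Interior elliptic estimates, by induction on the Sobolev order and at each order on $k$, bound all derivatives of all $\hat w_k$ at $z=0$. Thus $w\in\cA^{-M-1}$.
\qed

\begin{lemma}
\label{Lem:Flat}
If $\Box_0w\in\cB^\sigma$, then $w-\Pi\in\cA^\sigma$ for a polynomial $\Pi$ with $\Box_0\Pi=0$, all of whose terms have degree less than $\sigma$.
\end{lemma}

\proof Fix $C\geq2$, and cut off $F=\Box_0w$ outside $K_C\cap\{|t|\leq\delta\}$. On this set, $w$ differs from the retarded potential of $F$ by a free wave with smooth data at $t=-\delta$. That wave extends smoothly through $O$, and for it the claim is Taylor's theorem.

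It remains to treat the retarded potential. Write $F=\sum F_\lambda$ over dyadic $\lambda\lesssim\delta$, with $F_\lambda$ supported in $\lambda/2\leq|t|\leq2\lambda$, and let
\begin{displaymath}
w_\lambda(t,x)=-\frac1{4\pi}\int F_\lambda(t-|z|,x+z)\frac{d^3z}{|z|}.
\end{displaymath}
There are three ranges of $\lambda$. If $\lambda<|t|/2$, then $w_\lambda(t,x)=0$. There are boundedly many $\lambda$ with $|t|/2\leq\lambda<4(|t|+r)$, and for these
\begin{displaymath}
|\partial_t^jw_\lambda|\lesssim\lambda^{\sigma+1-j-\eta}\int_{|x'|\lesssim\lambda}\frac{d^3x'}{(|x'|+\lambda^{7/6})^3|x-x'|}
\lesssim|t|^{\sigma+1-j-2\eta}L^{-1},
\end{displaymath}
as one sees by splitting the integral at $|x-x'|=L/2$. Finally, on the full neighbourhood $|t|+r\leq\lambda/4$ of $O$, the integrand is supported where $|z|,|x+z|\geq\lambda/4$. There all derivatives of $w_\lambda$ of order $j$ are $O(\lambda^{\sigma-j-\eta})$, and $\Box_0w_\lambda=0$.

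Let $\Pi_\lambda$ consist of the Taylor terms of $w_\lambda$ at $O$ of degree less than $\sigma$. Taking $\eta$ small shows that $\Pi=\sum\Pi_\lambda$ converges, and $\Box_0\Pi=0$. Taylor's theorem and summation of geometric series give, on $K_C$,
\begin{displaymath}
\sum_{\lambda\geq4(|t|+r)}|\partial_t^j(w_\lambda-\Pi_\lambda)|+\sum_{\lambda<4(|t|+r)}|\partial_t^j\Pi_\lambda|
\lesssim|t|^{\sigma-j-\eta}\lesssim|t|^{\sigma+1-j-\eta}L^{-1}.
\end{displaymath}
This proves the bounds with $\nu=0$. They determine the polynomial uniquely, so it does not depend on $C$. The bounds on spatial derivatives follow from $\Delta(w-\Pi)=F+\partial_t^2(w-\Pi)$ and interior elliptic estimates on balls of radius $L/2$.
\qed

\begin{proposition}
\label{Prop:Leading}
Let $Pw\in\cB^\gamma$. Then either $w\in\cA^\gamma$, or there is a homogeneous polynomial $\Pi\neq0$ of degree $d<\gamma$, with $\Box_0\Pi=0$, such that $w-\Pi\in\cA^\sigma$ for some $\sigma>d$.
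\end{proposition}

\proof By Lemma~\ref{Lem:Apriori}, $w\in\cA^{\sigma_0}$ for some $\sigma_0$. By Eq.~(\ref{Eq:Gain}), $\Box_0w\in\cB^{\sigma_1}$ with $\sigma_1=\min\{\gamma,\sigma_0+1/7\}$. Apply Lemma~\ref{Lem:Flat}. If the polynomial is nonzero, take its part of lowest degree. Otherwise $w\in\cA^{\sigma_1}$, and we repeat the argument. The process ends after finitely many steps.
\qed

\section{Approximate solutions and the emitted wave}
\label{Sec:Approx}

From now on we set
\begin{displaymath}
n:=1\ \hbox{ if }\xi=0,\qquad n:=0\ \hbox{ if }\xi\neq0,\qquad \gamma:=n+\tfrac{11}{10}.
\end{displaymath}
We call $Z:=D\cap\{t\geq-2r\}$, near $O$, the \emph{wave zone}. The symbol $\Omega$ stands for any product of rotation generators, including the identity. We fix a radial cutoff $\zeta$ of weight zero which equals one outside the core and vanishes for $t<0$, $r\leq|t|^{7/6}/2$.

\begin{lemma}
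\label{Lem:Integrate}
(a) Let $f(t,r)$ be smooth for $r>0$, $t\in\Real$, and of weight $p$, with $p+7\notin\{0,6,12,\dots\}$. Then $f$ has a unique $r$-antiderivative $\partial_r^{-1}f$ which is smooth on the same set and has weight $p+7$.

(b) Let $p$ be a non-integer, and let $f\in S^p$ be a function of $(t,r)$ times a spherical harmonic. Then there is $h\in S^{p+14}$ with $Ph-f\in S^p_c+S^7$, where all terms have the angular dependence of $f$.
\end{lemma}

\proof (a) Choose $k\geq0$ with $p+7-6k<0$, and expand $f=\sum_{j<k}t^jf_j(r)+\tilde f$ by Taylor's theorem. Each $f_j$ is a multiple of $r^{(p-6j)/7}$. This exponent is not $-1$, so $f_j$ integrates to a power. The remainder $\tilde f$ can be integrated from $r=\infty$. Uniqueness holds because a nonzero smooth function of $t$ alone can only have weight $0,6,12,\dots$.

(b) On the part of $N$ where $t\geq0$ or $r>|t|^{7/6}/4$ we have $\varepsilon^7\sim r$. There the same construction gives each radial symbol of non-integer order $p$ an antiderivative of order $p+7$. Indeed, integrate $f_j$ from $0$ if $(p-6j)/7>-1$, and from a fixed small radius otherwise. Integrate $\tilde f$ from that radius too, using $|\partial_t^i\tilde f|\lesssim|t|^{k-i}r^{(p-6k)/7}$ for $i\leq k$ and $|\partial_t^i\tilde f|\lesssim r^{(p-6i)/7}$ for $i\geq k$.

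On harmonics of degree $\ell$ we have $\Delta=r^{-\ell-2}\partial_r\,r^{2\ell+2}\partial_r\,r^{-\ell}$. Integrating twice and multiplying by $\zeta$ gives $h\in S^{p+14}$ with $\Delta h-f\in S^p_c$. By Eq.~(\ref{Eq:Inner}) the further error $(P-\Delta)h$ lies in $S^{p+2}$. We repeat the step until this error lies in $S^7$.
\qed

\subsection{The moment of the core}

In this subsection all quantities refer to the model~(\ref{Eq:Model}), and we omit the superscript $\circ$. They satisfy
\begin{equation}
v^2=\frac{2m}{r},\qquad {\bf u}v=-\frac m{r^2},\qquad m_r:=\partial_rm=4\pi r^2\rho,\qquad \partial_tm_r+\partial_r(vm_r)=0 .
\label{Eq:Euler}
\end{equation}
Define the potentials $\phi:=\partial_r^{-1}(m/r^2)$ and $\chi:=\partial_r^{-1}v$, of weights $2$ and $8$. Their gradients $mx/r^3$ and ${\bf v}$ are smooth at the regular center, so $\phi\in S^2$ and $\chi\in S^8$. We have $\Delta\phi=4\pi\rho$ and $\Delta\chi=\nabla\cdot{\bf v}$. The uniqueness in Lemma~\ref{Lem:Integrate}(a) gives Bernoulli's law $\partial_t\chi+v^2/2+\phi=0$.

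Put $h_0:=2\xi\phi$ and $h_1:=\chi$. Then
\begin{equation}
\Delta h_n+P_1t^n=0.
\label{Eq:First}
\end{equation}
For $\xi=0$, Eq.~(\ref{Eq:Euler}) also gives
\begin{equation}
P_1x^i=-({\bf u}v+v\nabla\cdot{\bf v})\frac{x^i}{r}=-\Big(4\pi\rho+\frac{2m}{r^3}\Big)x^i=-\Delta(\phi x^i).
\label{Eq:Dipole}
\end{equation}

The next correction to $t^n$ must solve Poisson's equation with the source $f_n:=-P_1h_n$, of weight $6n-10$. The function
\begin{displaymath}
g_n:=\partial_r^{-1}\,r^{-2}\,\partial_r^{-1}(r^2f_n)
\end{displaymath}
solves $\Delta g_n=f_n$ for $r>0$, has weight $6n+4$, and is smooth across $t=0$. However, it may have a pole at the regular center.

To compute the pole, let $f$ have even weight and be smooth for $r>0$, and also up to $r=0$ when $t<0$. Define its finite-part integral by
\begin{displaymath}
\langle f\rangle(t):=-(\partial_r^{-1}f)(t,0),\qquad t<0.
\end{displaymath}
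It equals $\int_0^\infty f\,dr$ if the weight is less than $-7$. By uniqueness, $\langle\partial_tf\rangle=\frac d{dt}\langle f\rangle$, and $\langle\partial_rG\rangle=0$ whenever $G$ has odd weight and vanishes at $r=0$. Set $J_n:=\langle r^2f_n\rangle$. Then $\partial_r(g_n-J_n/r)=r^{-2}\int_0^rr_1^2f_n\,dr_1$. Hence
\begin{equation}
g_n-J_n(t)/r\ \hbox{ is smooth at the regular center, and its Laplacian is }f_n.
\label{Eq:Pole}
\end{equation}

\begin{lemma}
\label{Lem:Moment}
With $I$ as in Eq.~(\ref{Eq:I}), $J_1=-\frac23\dot I$ and $J_0=-\frac43\xi(2+3\xi)\ddot I$.
\end{lemma}

\proof We first show that $\langle r^2m_r\rangle=I$. By scaling, the left side is a multiple of $|t|^{23/6}$. The continuity equation in Eq.~(\ref{Eq:Euler}) gives $\frac d{dt}\langle Gm_r\rangle=\langle({\bf u}G)m_r\rangle$. After four derivatives the integrand has weight $-8$, so the finite part is an ordinary integral. By Eq.~(\ref{Eq:Model}),
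\begin{displaymath}
\frac{d^4}{dt^4}\langle r^2m_r\rangle=\int{\bf u}^4(r^2)\,dm
=\frac{40}{81}H_0^2\cdot\frac32c_0\int_0^\infty\frac{R^4\,dR}{(\alpha R^2+|t|)^{8/3}}=\kappa|t|^{-1/6}.
\end{displaymath}
This proves the claim. Differentiation and integration by parts now give
\begin{displaymath}
\dot I=2\langle rvm_r\rangle,\qquad
\ddot I=2\Big\langle\frac{mm_r}{r}\Big\rangle=\Big\langle\frac{m^2}{r^2}\Big\rangle=-\langle\phi m_r\rangle,\qquad
\langle rm\rangle=-\frac I2,\qquad\langle r^2\phi\rangle=\frac I6 .
\end{displaymath}
Moreover $\partial_r(rvm)=\frac12vm+\frac32rvm_r$, so $\langle vm\rangle=-\frac32\dot I$.

By the definition of $P_1$, $r^2f_n=\partial_t(r^2{\bf u}h_n)+\partial_r(r^2v\,{\bf u}h_n)+2\xi h_nm_r$. Therefore
\begin{displaymath}
J_n=\frac d{dt}\langle r^2{\bf u}h_n\rangle+2\xi\langle h_nm_r\rangle .
\end{displaymath}
For $n=1$, Bernoulli's law gives ${\bf u}\chi=m/r-\phi$, so $\langle r^2{\bf u}\chi\rangle=-\frac23I$. For $n=0$ we have $\langle r^2{\bf u}\phi\rangle=\frac16\dot I+\langle vm\rangle=-\frac43\dot I$, so $J_0=-\frac83\xi\ddot I-4\xi^2\ddot I$.
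\qed

\subsection{Correction of the polynomials}

We now cancel the pole of $g_n$ with the outgoing wave $J_n(U)/r$. As a basis of the polynomial solutions of $\Box_0\Pi=0$ of degree at most $n+1$, we take the monomials of degree at most $n$ together with a basis of the homogeneous solutions of degree $n+1$.

\begin{proposition}
\label{Prop:Approx}
For each basis element $\Pi$, of degree $d$, there is a function $Y=Y[\Pi]$, smooth on $D$ near $O$, with the following properties.
\begin{enumerate}
\item[(1)] $Y-\Pi\in\cA^\sigma$ for some $\sigma>d$, and $PY\in\cB^\gamma$.
\item[(2)] For $j\leq n+1$, the function ${\bf l}^j\Omega PY$ is $O(r^{\gamma-2-j})$ in $Z$ and extends continuously to $\CH$.
\item[(3)] If $\Pi\neq t^n$, then $Y$ is smooth up to $\CH$. If $\Pi=t^n$, then $Y+J_n(U)/r$ is smooth up to $\CH$.
\item[(4)] $Y-\Pi$ and its derivatives of order at most $n$ tend to zero at $O$.
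\end{enumerate}
\end{proposition}

\proof Errors in $S^7$ satisfy the requirements on $PY$ in (1) and (2). Errors supported in $K_{1/4}$, and in particular in the core, do not affect (2). There are four cases.

{\it Degree $n+1$.} Take $Y=\Pi$. Then $PY=(P-\Box_0)\Pi$ lies in $\cB^{n+8/7}$. It is smooth up to $\CH$, and by Eq.~(\ref{Eq:Outer}) its derivatives of order $j$ are $O(r^{n-6/7-j})$ in $Z$.

{\it The monomial $t^n$.} Write $J=J_n$, which has weight $6n+11$, and put
\begin{equation}
\tilde Y:=t^n+h_n+g_n-\zeta\frac{J(U)}r-(1-\zeta)\Big(\frac{J(t)}r-\dot J(t)\Big).
\label{Eq:Ansatz}
\end{equation}
By Eq.~(\ref{Eq:Pole}) this is smooth at the regular center. Since ${\bf k}U=0$, Eq.~(\ref{Eq:Null}) gives $P(J(U)/r)=-WJ(U)/r$. We claim that
\begin{equation}
f:=P\tilde Y-\zeta WJ(U)/r\in S^{6n-8}.
\label{Eq:Claim}
\end{equation}
Outside the core, $f=P_1g_n+P_2(t^n+h_n+g_n)$ by Eq.~(\ref{Eq:First}), and this has the required order. In the core we write
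\begin{displaymath}
\tilde Y=t^n+h_n+\Big(g_n-\frac{J(t)}r\Big)+\dot J(t)-\frac\zeta r\left[J(U)-J(t)+r\dot J(t)\right].
\end{displaymath}
By Eqs.~(\ref{Eq:First}) and (\ref{Eq:Pole}), $P$ maps the sum of the first three terms to order $6n-8$. Since $\Delta\dot J(t)=0$, the function $P\dot J(t)$ has order $6n-7$. By Eq.~(\ref{Eq:U}) and Taylor's theorem, the square bracket has order $6n+13$ on the support of $\zeta$. The last term thus has order $6n+6$, and $P$ maps it to order $6n-8$. In the core $\zeta WJ(U)/r$ has order $6n-8$ as well. This proves Eq.~(\ref{Eq:Claim}).

Apply Lemma~\ref{Lem:Integrate}(b) to $f$ with $p=6n-8-\frac15$, and set $Y=\tilde Y-h$. Then
\begin{displaymath}
PY-\zeta WJ(U)/r\in S_c^p+S^7,\qquad S^p_c\subset\cB^{n+17/15}.
\end{displaymath}
On each cone $K_C$ we have $|U|\sim|t|$. Hence Lemma~\ref{Lem:U} gives $\zeta J(U)/r\in\cA^{n+5/6}$. Since $L^2|W|\lesssim|t|^{2/7}$, it follows that $\zeta WJ(U)/r\in\cB^{n+47/42}$. Both $17/15$ and $47/42$ exceed $11/10$. The other terms of $Y-t^n$ add up to a symbol of order $6n+2$. This proves (1) and (3).

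In $Z$ we have $|U|\lesssim r$, and $J(U)\propto|U|^{n+11/6}$ is $C^{n+1}$ up to $U=0$. Thus ${\bf l}^j(WJ(U)/r)$ is $O(r^{n+47/42-2-j})$ and continuous up to $\CH$ for $j\leq n+1$. This proves (2). On the support of $\zeta$ we have $r\gtrsim|t|^{7/6}$. Hence $\zeta J(U)/r$ and its derivatives of order at most $n$ are $O(|t|^{1/2}+r^{5/6})$, and (4) follows.

{\it The monomial $1$, for $n=1$.} Here $P1=-\mu^2\in S^{-1/5}$. Lemma~\ref{Lem:Integrate}(b) gives a correction in $S^{69/5}$ with an error in $S_c^{-1/5}+S^7$. By Eq.~(\ref{Eq:Incl}) this error lies in $\cB^\gamma$.

{\it The monomials $x^i$, for $n=1$.} By Eq.~(\ref{Eq:Dipole}), $P[(1+\phi)x^i]\in S^{-3}$. Lemma~\ref{Lem:Integrate}(b) with $p=-16/5$ gives $\tilde Y\in x^i+S^9$ with $P\tilde Y-e\in S^7$, where $e\in S_c^{-16/5}$ has the angular dependence of $x^i$. In particular $\int e\,d^3x=0$ for each $t$. By scaling, the Newtonian potential $Q=\Delta^{-1}e$ therefore obeys the dipole estimate
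\begin{displaymath}
|\partial_t^j\partial_x^\nu Q|\lesssim|t|^{(p+28)/6-j}L^{-2-|\nu|}=|t|^{62/15-j}L^{-2-|\nu|}.
\end{displaymath}
Let $\zeta_1(r/|t|)$ equal one on $K_{1/8}$ and vanish outside $K_{1/4}$, and set $Y=\tilde Y-\zeta_1Q$. Then $\zeta_1Q\in\cA^{59/30}$, and its first derivatives tend to zero at $O$. Furthermore
\begin{displaymath}
\Box_0(\zeta_1Q)-e=-\zeta_1\partial_t^2Q+[\Box_0,\zeta_1]Q\in\cB^{32/15},\qquad (P-\Box_0)(\zeta_1Q)\in\cB^{59/30+1/7}.
\end{displaymath}
Both exponents exceed $\gamma=21/10$, so (1)--(4) hold.
\qed

We extend the map $\Pi\mapsto Y[\Pi]$ linearly.

\section{Propagation to the Cauchy horizon}
\label{Sec:Horizon}

Fix $\beta$ with $n+1<\beta<\gamma$. The next result shows that a remainder which vanishes to order $\gamma$ at $O$ has $n+2$ transversal derivatives at the horizon.

\begin{proposition}
\label{Prop:Transport}
Let $w$ be smooth on $D$ near $O$. Suppose that $w\in\cA^\gamma$, and that $F=Pw$ lies in $\cB^\gamma$ and has property (2) of Proposition~\ref{Prop:Approx}. Put $\psi=rw$. Then in $Z$
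\begin{equation}
{\bf l}^j\Omega\psi=O(r^{\beta+1-j})\quad(0\leq j\leq n+2),\qquad {\bf k}\psi=O(r^\beta),
\label{Eq:Transport}
\end{equation}
and the functions ${\bf l}^j\Omega\psi$, $j\leq n+2$, extend continuously to $\CH$ near $O$.
\end{proposition}

\proof The hypotheses are preserved by $\Omega$. We begin with $j=0$. Let $\zeta_2(t/r)$ vanish for $t\leq-4r$ and equal one for $t\geq-2r$, and put $\tilde w=\zeta_2w$. The commutator $[P,\zeta_2]$ is supported where $t<0$ and $r\sim|t|$. There the $\cA^\gamma$ estimates apply, so $P\tilde w=O(r^{\beta-2})$.

Given $(t_1,x_1)\in Z$, put $\lambda=|x_1|$ and consider the region
\begin{displaymath}
\{-2\lambda\leq t\leq t_1,\quad r\leq4\lambda+2(t_1-t),\quad U\leq U(t_1,x_1)\},
\end{displaymath}
which is of type (E2). For $\tilde w$ we have $\cE(-2\lambda)\lesssim\lambda^{\beta+1/2}$ and $\|P\tilde w\|_{L^2}\lesssim\lambda^{\beta-1/2}$. Lemma~\ref{Lem:Energy} gives $\cE(t_1)\lesssim\lambda^{\beta+1/2}$, and the same holds for all $\Omega\tilde w$. The last slice is the shell $\lambda\leq r\leq4\lambda$. Sobolev's inequalities in $r$ and on $S^2$ give $|\Omega w(t_1,x_1)|\lesssim\lambda^\beta$, which is the case $j=0$.

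Next, define $G_j:=({\bf k}+(j+1)\theta){\bf l}^{j+1}\psi$. Eq.~(\ref{Eq:Null}) and $[{\bf k},{\bf l}]=\theta({\bf k}-{\bf l})$ give
\begin{displaymath}
G_0=r^{-2}\Delta_{S^2}\psi-W\psi-rF,\qquad
G_{j+1}=({\bf l}+\theta)G_j-(j+1)({\bf l}\theta+\theta^2)\,{\bf l}^{j+1}\psi .
\end{displaymath}
Thus $G_j$ is a linear combination of ${\bf l}^i\psi$ and ${\bf l}^i\Delta_{S^2}\psi$ with coefficients $O(r^{i-j-2})$, and of ${\bf l}^i(rF)$ with coefficients $O(r^{i-j})$, where $i\leq j$. The coefficients are radial and smooth up to $\CH$.

Suppose the first estimate in Eq.~(\ref{Eq:Transport}) holds up to some $j\leq n+1$. Then $\Omega G_j=O(r^{\beta-1-j})$, which is integrable at $r=0$ because $\beta>n+1$. The function $\theta=O(r^{-6/7})$ is integrable too. Each outgoing ray enters $Z$ through $t=-2r$, at a radius $r_{in}\sim|U|$. There ${\bf l}^{j+1}\Omega\psi=O(r_{in}^{\beta-j})$, because $w\in\cA^\gamma$. Integrating along the ray, on which ${\bf k}r\sim1$, gives the estimate for $j+1$.

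For $j\leq n+1$ the ${\bf l}$-derivative of ${\bf l}^j\Omega\psi$ is locally bounded. Since ${\bf l}$ is transversal to $\CH$, this function extends continuously. Hence so does $\Omega G_{n+1}$. In the integral formula for ${\bf l}^{n+2}\Omega\psi$ the initial term is $O(|U|^{\beta-n-1})$ and tends to zero. By dominated convergence ${\bf l}^{n+2}\Omega\psi$ extends continuously as well.

Finally, ${\bf k}\psi=O(r^\beta)$ for $t\leq-r/2$, since $w\in\cA^\gamma$. From any other point of $Z$, the ingoing ray traced to the past reaches $t=-r/2$ at a comparable radius. Integrating $({\bf l}+\theta){\bf k}\psi=G_0$ along it gives the last estimate.
\qed

\noindent{\bf Proof of Theorem~\ref{Thm:Main}.} Apply Proposition~\ref{Prop:Leading} to $\Phi$. If a leading polynomial appears, subtract the corresponding approximate solution and apply the proposition again. By property (1) the source stays in $\cB^\gamma$, and the degree of the leading polynomial increases at each step. After at most $n+2$ subtractions,
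\begin{equation}
\Phi=Y[\Pi]+w,\qquad w\in\cA^\gamma,\qquad Pw=-PY[\Pi],
\label{Eq:Decomp}
\end{equation}
where $\Pi$ is a polynomial solution of $\Box_0\Pi=0$ of degree at most $n+1$. Proposition~\ref{Prop:Transport} applies to $w$.

(a) On $K_1$, the bound $L\geq|t|^{7/6}$ gives $|w|\lesssim|t|^{\beta-1/6}$ and $|\partial_{t,x}w|\lesssim|t|^{\beta-4/3}$. In $Z$, Eq.~(\ref{Eq:Transport}) gives $|w|\lesssim r^\beta$ and $|\partial_{t,x}w|\lesssim r^{\beta-1}$. These two sets cover $D$ near $O$. Hence $w$ and its derivatives of order at most $n$ tend to zero at $O$. With property (4) this proves (a). It also shows that the coefficient $A_*$ of $t^n$ in $\Pi$ equals $\Phi_*$ if $n=0$ and $\dot\Phi_*$ if $n=1$.

(b) By Lemma~\ref{Lem:Moment}, the remainder in Eqs.~(\ref{Eq:Main1},\ref{Eq:Main0}) is $\Psi=r\Phi+A_*J_n(U)$. Consider a compact segment of $\CH$ which begins close to $O$. It is the future edge of a thin double null rectangle $U_0\leq U\leq0$, $V_0\leq V\leq V_1$, on whose closure the metric is smooth and $r>0$. On $U=U_0$ the function $\Psi$ is smooth. On $V=V_0$ all $\Omega\Psi$ are $C^{n+2}$ up to $U=0$, by Proposition~\ref{Prop:Transport} and property (3). In the rectangle
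\begin{displaymath}
\partial_U\partial_V\Psi=(B_1\Delta_{S^2}+B_2)\big(\Psi-A_*J_n(U)\big)=:G,
\end{displaymath}
with smooth radial coefficients $B_1,B_2$. The standard characteristic energy estimate for $\Omega\Phi$, followed by Sobolev's inequality, shows that all $\Omega\Psi$ are bounded in the rectangle. Now
\begin{displaymath}
\Psi(U,V)=\Psi(U,V_0)+\Psi(U_0,V)-\Psi(U_0,V_0)+\int_{U_0}^U\int_{V_0}^VG .
\end{displaymath}
This formula first shows that all $\Omega\Psi$ are continuous up to $U=0$. If they are $C^j$ for some $j\leq n+1$, then so are all $\Omega G$, because $J_n\in C^{n+1}$. The formula then shows that they are $C^{j+1}$. Hence $\Psi\in C^{n+2}$.

(c) We have $A_*=\lim_{t\uparrow0}\partial_t^n\Phi(t,0)$. This is a pointwise limit of continuous linear functionals on the Fr\'echet space of smooth data. By the Banach-Steinhaus theorem it is continuous. It remains to find a solution with $A_*\neq0$.

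Let ${\cal F}$ be the Fr\'echet space of smooth functions on $\{t<0\}$ which are supported in $K_4\cap\{|t|\leq\delta\}$ and obey the $\cB^\beta$ estimates. For $f\in{\cal F}$, let $w_f$ be the solution of $Pw_f=f$ on $\{t<0\}$ which vanishes for $t\leq-\delta$. The argument leading to Eq.~(\ref{Eq:Decomp}), with $\beta$ in place of $\gamma$, shows that $w_f-Y[\Pi]\in\cA^\beta$ for some $\Pi$. Hence $\Lambda(f):=\lim_{t\uparrow0}\partial_t^nw_f(t,0)$ exists. By the Banach-Steinhaus theorem again, $\Lambda$ is continuous on ${\cal F}$.

Choose an even function $\omega\in C_0^\infty(-1,1)$ which equals one on $[-3/4,3/4]$, and put
\begin{displaymath}
f_\lambda:=\omega(t/\lambda)\,\omega\big(r/(4t)\big)\,PY[t^n].
\end{displaymath}
Since $PY[t^n]\in\cB^\gamma$, each seminorm of $f_\lambda$ in ${\cal F}$ is $O(\lambda^{\gamma-\beta})$. Thus $|\Lambda(f_\lambda)|<1$ for small $\lambda$. The function $Y[t^n]-w_{f_\lambda}$ solves Eq.~(\ref{Eq:KG}) on $K_3\cap\{|t|\leq3\lambda/4\}$. Extend its data on $K_3\cap\{t=-\lambda/2\}$ smoothly to the whole slice, which is a Cauchy surface of $D$, and solve in both time directions. By finite speed of propagation the resulting smooth solution has $A_*=1-\Lambda(f_\lambda)\neq0$.
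\qed

\section{Discussion}
\label{Sec:Discussion}

We have determined the behaviour of smooth scalar test fields at the singular point and at the Cauchy horizon of the generic TB collapse. The divergence at the central singularity which Refs.~\cite{OS1,OS2} could not exclude does not occur. For minimal coupling even the energy density stays bounded, although the density of the dust diverges. The continuity of $r\Phi$ at the horizon, proven in Ref.~\cite{OS1} for spherical fields, improves to the class $C^{2,5/6}$ for all minimally coupled fields, and this class is optimal.

The singularity nevertheless affects the field along the entire horizon. The leading non-smooth term is a spherical wave whose profile is a derivative of the moment of inertia of the core. It depends on the background only through $c_0$ and $\alpha$, and on the field only through one number. Its profile does not depend on the mass of the field or on the binding energy of the dust. For $\xi\neq0,-2/3$ the wave is strong enough to make the classical energy density diverge. For conformal coupling, $\xi=1/6$, and generic data, Eq.~(\ref{Eq:T}) shows that it tends to $-\infty$ on the part of the horizon near the singular point.

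Two questions are not settled here. For the exceptional value $\xi=-2/3$ the leading wave vanishes. Theorem~\ref{Thm:Main} then gives the class $C^2$, but not the optimal exponent. Also, the divergence in Eq.~(\ref{Eq:T}) is integrable in $U$, and our results concern a fixed background. They do not decide how the Cauchy horizon changes once the gravity of the field is included.

\end{document}
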